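# Cyclic sieving for multitriangulations and the $q$-multi-Catalan numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Reiner's conjecture that rotation of the $k$-triangulations of a polygon exhibits cyclic sieving with respect to the $q$-multi-Catalan number. This gives a product formula for every rotational symmetry class. The proof reads off the symmetric $k$-triangulations from the top pole of a Molien series for the symplectic group. We extend the result to the multi-cluster complexes of all coincidental types. We also prove Hopkins's conjecture that the same polynomials sieve rowmotion on plane partitions over the root posets of these types, in every height.

## 1. Introduction

Let a cyclic group of order $N$ act on a finite set. A polynomial $f$ *sieves* the action if, for every $d\mid N$ and every primitive $d$th root of unity $\zeta$, the subgroup of order $d$ has exactly $f(\zeta)$ fixed points. This is the cyclic sieving phenomenon of Reiner, Stanton and White [RSW].

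Rhoades [Rh1] proved cyclic sieving for promotion of rectangular tableaux. Lee and Oh [LO] ask what happens for other shapes, and whether the actions can be described explicitly. For certain skew shapes they prove that some action exists, by splitting a Jacobi–Trudi determinant into blocks according to residues.

For flagged tableaux of staircase shape, two explicit actions have been conjectured to exhibit cyclic sieving. Both involve the polynomial

$$C_{n,k}(q)=\prod_{1\le i<j\le n}\frac{1-q^{2k+i+j-1}}{1-q^{i+j-1}}. \tag{1}$$

We prove both conjectures.

### Multitriangulations

An *edge* of a regular $N$-gon is a side or a diagonal. A set of edges is *$k$-admissible* if no $k+1$ of them cross pairwise. For $N\ge 2k+1$, a *$k$-triangulation* is a maximal $k$-admissible set. Jonsson [Jo] proved that their number is

$$t(N,k)=C_{N-2k,k}(1)=\frac{\prod_{j=1}^{k}(2j-1)!\,(2N-2k-2j)!}{\prod_{i=1}^{2k}(N-i)!}.$$

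For $0\le\kappa\le a$, put

$$G(a,\kappa)=\prod_{i=1}^{\kappa}\frac{(i-1)!\,(2a-\kappa-i)!}{(a-i)!^{\,2}}.$$

**Theorem 1.** *The polynomial $C_{N-2k,k}(q)$ sieves rotation of the $k$-triangulations of an $N$-gon. Explicitly, if $N=ad$ with $d\ge2$, the number of $k$-triangulations with $d$-fold rotational symmetry is*

$$\begin{cases}
G(a,\kappa)^{d/2} & \text{if } d \text{ is even and } 2k=\kappa d,\\
G(a,\kappa)^{(d-1)/2}\;t(a,\lfloor\kappa/2\rfloor) & \text{if } d \text{ is odd and } \kappa d\in\{2k,2k+1\},\\
0 & \text{if } d \text{ divides neither } 2k \text{ nor } 2k+1.
\end{cases}\tag{2}$$

The first assertion is Reiner's conjecture, recorded in 2010 by Serrano and Stump [SS, Conjecture 4.6]. By [SS, Theorem 4.7], it is equivalent to cyclic sieving for flagged promotion of staircase flagged tableaux.

Now let $W$ be a Coxeter group of *coincidental type*, that is, $A_{n-1}$, $B_r$, $I_2(\ell)$ or $H_3$. If $W$ has degrees $d_i$ and Coxeter number $h$, its $q$-multi-Catalan number is

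$$\mathrm{Cat}(W,k;q)=\prod_{j=0}^{k-1}\prod_i\frac{1-q^{h+d_i+2j}}{1-q^{d_i+2j}}.$$

Telescoping in $k$ shows that $\mathrm{Cat}(A_{n-1},k;q)=C_{n,k}(q)$. Ceballos, Labbé and Stump generalized $k$-triangulations to multi-cluster complexes, and proposed the following extension of Reiner's conjecture [CLS, §9].

**Theorem 2.** *For $W$ of coincidental type, $\mathrm{Cat}(W,k;q)$ sieves the natural action of $\mathbb Z/(2k+h)$ on the facets of the multi-cluster complex $\Delta^k(W)$.*

### Rowmotion

For a finite poset $P$, let $\mathrm{PP}^k(P)$ be the set of order-preserving maps $\pi:P\to\{0,\dots,k\}$. Adjoin a bottom element with value $0$ and a top element with value $k$. The *toggle* at $p$ replaces $\pi(p)$ by

$$\max_{p'\lessdot p}\pi(p')+\min_{p'\gtrdot p}\pi(p')-\pi(p).$$

Piecewise-linear *rowmotion* $\mathrm{Row}$, due to Einstein and Propp, toggles every element once, from top to bottom.

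**Theorem 3.** *For $W$ of coincidental type, $\mathrm{Cat}(W,k;q)$ sieves the action of $\mathbb Z/2h$ generated by rowmotion on $\mathrm{PP}^k(\Phi^+(W))$, where $\Phi^+(W)$ is the root poset.*

This was conjectured by Hopkins [H1, H3]. Type $A$, where the poset is a staircase, was also conjectured by Pappe, Pfannerer, Schilling and Simone [PPSS, Conjecture 4.23].

### What was known

For $k=1$, Theorem 1 is in [RSW] and Theorem 2 is due to Eu and Fu [EF]. For general $k$, the fixed points were known for the identity [Jo] and for the half-turn. The half-turn count was conjectured by Soll and Welker [SoW] and proved by Rubey and Stump [RS]. Both statements are still listed as conjectures in the July 2026 paper [HKP]. Theorem 1 is new for $k\ge2$ and $d\ge3$, and it is our main result.

Theorem 3 was known in the following cases:

- $k=1$, by Armstrong, Stump and Thomas [AST];
- type $B$, by Johnson and Liu [JL] together with [Rh1];
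- type $A$ with $k=2$, by Hopkins, Kim and Pfannerer [HKP].

Hopkins made a companion conjecture for minuscule posets. Rush [Ru] proves it uniformly in height two, and reports that an AI system under his guidance has confirmed it in all heights. I have not seen that argument. Combined with [GR, H2], its shifted-staircase case should give another route to type $A$ of Theorem 3. Nothing below depends on it, and it does not concern Theorems 1 and 2.

### Method

Rhoades [Rh2] and Rubey and Westbury [RW] obtained cyclic sieving for multisets of edges by taking traces on graded pieces of invariant rings. No single graded piece singles out the *maximal* admissible sets. We detect the symmetric ones in the top pole of the whole graded trace, as Jonsson and Welker [JW] did for the identity element.

That trace is a determinant which splits into residue blocks, as in [LO, Theorem 5.4]. Related factorizations for classical groups appear in [Ra, AK].

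## 2. Values at roots of unity

Throughout, $\zeta$ is a primitive $d$th root of unity. The symbol $[\mathcal S]$ is $1$ if the statement $\mathcal S$ holds and $0$ otherwise. We use an elementary rule for $F=\prod(1-q^\alpha)/\prod(1-q^\beta)$.

**(R)** If more $\alpha$'s than $\beta$'s are divisible by $d$, then $F(\zeta)=0$. If the two multisets of exponents agree modulo $d$, then $F(\zeta)=\prod_{d\mid\alpha}\alpha\big/\prod_{d\mid\beta}\beta>0$.

Write $n=\nu d+e$ with $0\le e<d$. The residues $1,\dots,e$ occur $\nu+1$ times in $\{1,\dots,n\}$, and the others occur $\nu$ times. So for any $c$, with congruences modulo $d$,

$$\#\{1\le i,j\le n: i+j\equiv c\}=\nu^2d+2\nu e+\#\{1\le i,j\le e: i+j\equiv c\}. \tag{3}$$

**Lemma 4.** *If $N=n+2k=ad$ and $d\ge 2$, then $C_{n,k}(\zeta)$ equals (2).*

*Proof.* We have $d\mid 2k$ exactly when $e=0$, and $d\mid 2k+1$ exactly when $e=1$.

Suppose $e\ge2$. The vanishing factors in the numerator of (1) correspond to pairs with $i+j\equiv e+1$. Those in the denominator correspond to $i+j\equiv1$. The last term of (3) is $e$ for $c=e+1$ and $\max(0,2e-d)$ for $c=1$.

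We must discard the pairs with $i=j$. If $d$ is even, then $e$ is even and there are none. If $d$ is odd, there are $\nu+[e\text{ odd}]$ for $c=e+1$, and at least $\nu$ for $c=1$. So twice the order of vanishing at $\zeta$ is at least $\min(e,d-e)-[e\text{ odd}]$. This is positive, because $e=d-1$ can occur only with $e$ even. Hence $C_{n,k}(\zeta)=0$.

Suppose $e\le1$. We claim the exponents in (1) agree modulo $d$. This is clear for $e=0$. For $e=1$, the two multisets are congruent to

$$\{i+j:0\le i<j\le n-1\}\quad\text{and}\quad\{i+j:1\le i\le j\le n-1\}.$$

Cancelling common terms leaves $\{j\}$ and $\{2j\}$ for $1\le j\le n-1$. These agree because $d$ is odd and divides $n-1$.

Put $(q)_m=(1-q)\cdots(1-q^m)$. The definition of $\mathrm{Cat}(A_{n-1},k;q)$ gives

$$C_{n,k}(q)=\frac{\prod_{j=1}^k (q)_{2j-1}\,(q)_{2N-2k-2j}}{\prod_{i=1}^{2k}(q)_{N-i}}.$$

By (R), we obtain $C_{n,k}(\zeta)$ by replacing each $(q)_m$ with $\lfloor m/d\rfloor!$. For $1\le i\le\kappa$, the resulting factorials occur with these multiplicities:

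| case | $(i-1)!$ | $(2a-\kappa-i)!$ | $1/(a-i)!$ |
|---|---|---|---|
| $d$ even, $2k=\kappa d$ | $d/2$ | $d/2$ | $d$ |
| $d$ odd, $2k=\kappa d$ | $\frac{d-1}2+[i\text{ even}]$ | $\frac{d-1}2+[i\text{ even}]$ | $d$ |
| $2k+1=\kappa d$ | $\frac{d-1}2+[i\text{ even}]$ | $\frac{d-1}2+[i\text{ odd},\,i<\kappa]$ | $d-[i=\kappa]$ |

In each row the product is the value in (2). ∎

**Lemma 5.** *Let $d\mid 2n$. If $d\mid n$ or $d\mid 2k$, then $C_{n,k}(\zeta)>0$. Otherwise $C_{n,k}(\zeta)=0$.*

*Proof.* If $d\mid2k$, the exponents in (1) agree modulo $d$. They also agree if $d\mid n$, since $\{k+1,\dots,k+n\}$ and $\{1,\dots,n\}$ then have the same residues.

Otherwise $d$ is even and $e=d/2$. Compare (3) for $c=1-2k$ and $c=1$. Both are odd, so no pair has $i=j$. The sums $i+j$ with $1\le i,j\le d/2$ cover every residue except $1$. So the numerator has more vanishing factors than the denominator. ∎

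**Lemma 6.** *Let $d$ be even. If $d\mid 2r$, or $d\mid 2k$, or $C_{2r,k}(\zeta)=0$, then $\mathrm{Cat}(B_r,k;\zeta)=C_{2r,k}(\zeta)$.*

*Proof.* We have

$$\frac{C_{2r,k}(q)}{\mathrm{Cat}(B_r,k;q)}=\prod_{m=3,5,\dots,2r-1}\ \prod_{j=0}^{k-1}\frac{1-q^{2r+m+2j}}{1-q^{m+2j}}.$$

All exponents are odd, so this ratio is finite and nonzero at $\zeta$. It equals $1$ if $d\mid 2r$. It also equals $1$ if $d\mid2k$, because both $m+2j$ and $2r+m+2j$ then run equally often through all odd residues. ∎

## 3. Proof of Theorem 1

We use four published facts.

**(F1)** Every $k$-triangulation of an $N$-gon has $k(2N-2k-1)$ edges [Na, DKM].

**(F2)** For even $N$, every maximal centrally symmetric $k$-admissible set consists of $k(N-k)$ orbits of the half-turn [SoW].

**(F3)** Let $V=\mathbb C^{2k}$ be symplectic. The ring $R=\mathbb C[V^N]^{\mathrm{Sp}(V)}$ is generated by the pairings $x_{ij}=\langle v_i,v_j\rangle$, $i<j$. Its relations are generated by the Pfaffians of size $2k+2$ [DP]. Regard $x_{ij}$ as an edge of the $N$-gon. Then the monomials with $k$-admissible support form a basis of $R$ [JW].

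**(F4)** For $\kappa\le a$, the $\mathrm{GL}_\kappa$-invariants of $a$ vectors and $a$ covectors form the coordinate ring of the $a\times a$ matrices of rank at most $\kappa$ [DP]. This affine cone has dimension $\kappa(2a-\kappa)$ and degree $G(a,\kappa)$ [Ha, Lectures 12 and 19].

Fix $N=ad$, and let $\mathrm{Fix}$ be the number of $k$-triangulations invariant under rotation by $a$ steps. For $0<s<1$, define

$$H_{N,k,d}(s)=\sum_M s^{2|M|/d}.$$

Here $M$ runs over the invariant multisets of edges with $k$-admissible support. For $k=0$ the series is $1$.

### Step 1. The top pole counts symmetric $k$-triangulations

Put

$$p=\begin{cases}k(2N-2k-1)/d,& d\text{ odd},\\ 2k(N-k)/d,& d\text{ even}.\end{cases}$$

This number need not be an integer. We claim that

$$\lim_{s\to1^-}(1-s^2)^p\,H_{N,k,d}(s)=\begin{cases}\mathrm{Fix},& d\text{ odd},\\ 2^{2k/d}\,\mathrm{Fix},& d\text{ even}.\end{cases}\tag{4}$$

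Every orbit of edges has size $d$, except that for even $d$ an orbit of diameters has size $d/2$. Group the multisets by their support $F$. An orbit of size $d$ in $F$ contributes a factor $s^2/(1-s^2)$. An orbit of size $d/2$ contributes $s/(1-s)\sim 2/(1-s^2)$.

If $d$ is odd, $F$ has $|F|/d$ orbits. By (F1) this is at most $p$, with equality exactly when $F$ is a $k$-triangulation.

If $d$ is even and $F$ contains $\delta$ diameters, it has $(|F|+\delta)/d$ orbits. Diameters cross pairwise, so $\delta\le k$. Thus $F$ has at most $p$ orbits, with equality exactly when $F$ is a $k$-triangulation and $\delta=k$. For a centrally symmetric $k$-triangulation, (F1) and (F2) give

$$2k(N-k)-\delta=k(2N-2k-1),$$

so $\delta=k$ is automatic. These diameters form $2k/d$ orbits. This proves (4).

### Step 2. The series is a determinant

Extend $(v_1,\dots,v_N)\in V^N$ by $v_{i+N}=-v_i$. Then $\langle v_j,v_{i+N}\rangle=\langle v_i,v_j\rangle$. So for $i<j<i+N$, the pairing $\langle v_i,v_j\rangle$ depends only on the edge $\{i,j\}$ modulo $N$.

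It follows that the substitution $\gamma:v_i\mapsto v_{i+a}$ permutes the basis in (F3) by rotation, with no signs. Grade $R$ by degree in the $v_i$ and put $s=u^d$. Then

$$H_{N,k,d}(s)=\sum_m\operatorname{tr}(\gamma\mid R_m)\,u^m.$$

On $\mathbb C^N$, the map $\gamma$ consists of $a$ negative $d$-cycles, so $\det(1-z\gamma)=(1+z^d)^a$. The Molien–Weyl formula gives

$$H_{N,k,d}(s)=\int_{\mathrm{USp}(2k)}\prod_{i=1}^k|1+sx_i^d|^{-2a}\,dg,$$

where $x_1^{\pm1},\dots,x_k^{\pm1}$ are the eigenvalues of $g$.

On the unit circle write $|1+sy|^{-2a}=\sum_j\varphi_jy^j$. Put $f_j=\varphi_{j/d}$ if $d\mid j$, and $f_j=0$ otherwise. Weyl's integration formula and Andréief's identity yield

$$H_{N,k,d}=\det\left(\frac1{2\pi}\int_0^{2\pi}\frac{2\sin(i\theta)\sin(j\theta)}{|1+s\exp(\sqrt{-1}\,d\theta)|^{2a}}\,\mathrm d\theta\right)_{i,j=1}^k=\det\big(f_{i-j}-f_{i+j}\big)_{i,j=1}^k. \tag{5}$$

### Step 3. The determinant factors

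The $(i,j)$ entry of (5) vanishes unless $i\equiv\pm j\pmod d$. So the matrix is block diagonal after reordering its indices.

For $0<r<d/2$, let $k_r$ be the number of $i\in\{1,\dots,k\}$ with $i\equiv\pm r$. The entry $f_{i-j}-f_{i+j}$ is odd in each of $i$ and $j$. We may therefore replace every index $i\equiv-r$ by $-i$ without changing the determinant of this block.

The indices then form the progression $\{j\in[-k,k]:j\equiv r\}$, on which $f_{i+j}=0$. So the block has determinant $D_{k_r}$, where

$$D_\kappa=\det(\varphi_{i-j})_{i,j=1}^\kappa.$$

Since $2k+1\le ad$, we have $k_r\le a$.

The remaining indices are the multiples of $d$ when $d$ is odd, and the multiples of $d/2$ when $d$ is even. They give a smaller instance of (5). Thus

$$H_{N,k,d}=\prod_{0<r<d/2}D_{k_r}\times\begin{cases}H_{a,k_0,1},\quad k_0=\lfloor k/d\rfloor,& d\text{ odd},\\ H_{2a,k_0,2},\quad k_0=\lfloor 2k/d\rfloor,& d\text{ even},\end{cases}\tag{6}$$

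and $\sum_{0\le r<d/2}k_r=k$.

### Step 4. The poles of the factors

As $s\to1^-$, we claim that

$$\begin{aligned}
D_\kappa&\sim G(a,\kappa)\,(1-s^2)^{-\kappa(2a-\kappa)} &&(\kappa\le a),\\
H_{a,\kappa,1}&\sim t(a,\kappa)\,(1-s^2)^{-\kappa(2a-2\kappa-1)}&&(2\kappa<a),\\
H_{2a,\kappa,2}&\sim 2^\kappa D_\kappa&&(\kappa<a).
\end{aligned}\tag{7}$$

By Heine's identity, $D_\kappa=\int_{\mathrm U(\kappa)}|\det(1+sg)|^{-2a}dg$. After substituting $g\mapsto-g$, this is the Molien series of the ring in (F4), with matrix entries in degree two. This proves the first line. The second line is (4) with $d=1$.

For the third line, put $\varepsilon=1-s$ and $X=2\cos\theta$. The function $\sin(i\theta)/\sin\theta$ is a monic polynomial of degree $i-1$ in $X$. So (5) becomes

$$H_{2a,\kappa,2}=\det\left(\frac1{2\pi}\int_{-2}^2\frac{X^{i+j}\sqrt{4-X^2}}{(\varepsilon^2+sX^2)^a}\,dX\right)_{i,j=0}^{\kappa-1}.$$

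Let $m_j=\frac1{2\pi}\int_{\mathbb R}w^j(1+w^2)^{-a}dw$, which converges for $j\le 2a-2$. Substitute $X=\varepsilon w$. By dominated convergence, the $(i,j)$ entry is $\varepsilon^{i+j+1-2a}(2m_{i+j}+o(1))$.

Likewise, $D_\kappa$ is the Gram determinant of the functions $(\sqrt{-1}\,(1+y))^i$, $0\le i<\kappa$, for the weight $|1+sy|^{-2a}$. Substitute $y=-\exp(\sqrt{-1}\,\varepsilon w)$. The $(i,j)$ entry becomes $\varepsilon^{i+j+1-2a}(m_{i+j}+o(1))$. Since $\det(m_{i+j})>0$, the third line follows.

### Step 5. Comparing pole orders

*Let $d$ be even.* By (6) and (7), the pole of $H_{N,k,d}$ at $s=1$ has order

$$2ak-\sum_{r=0}^{d/2-1}k_r^2\ \le\ 2ak-\frac{2k^2}d=p.$$

Equality holds exactly when every $k_r$ equals $2k/d$, which happens exactly when $d\mid 2k$. In that case, with $\kappa=2k/d$, the limit in (4) is $2^\kappa G(a,\kappa)^{d/2}$. Hence $\mathrm{Fix}=G(a,\kappa)^{d/2}$. Otherwise $\mathrm{Fix}=0$.

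*Let $d$ be odd.* Write $k=k_0d+b$ with $0\le b<d$. For $r>0$ we have $k_r=2k_0+c_r$, where $c_r=[r\le b]+[d-r\le b]$ and $\sum c_r=b$. The pole has order

$$2ak-k_0(2k_0+1)-\sum_{r>0}k_r^2.$$

This falls short of $p$ by

$$\sum_{r>0}c_r^2-\frac{b(2b+1)}d=\begin{cases}b(d-2b-1)/d,&2b+1\le d,\\ (d-b)(2b+1-d)/d,&2b+1\ge d.\end{cases}$$

The shortfall is positive, and so $\mathrm{Fix}=0$, unless $b=0$ or $2b+1=d$. These two cases say that $\kappa d\in\{2k,2k+1\}$ for some integer $\kappa$. Then $k_r=\kappa$ for all $r>0$, and $k_0=\lfloor\kappa/2\rfloor$. Now (4), (6) and (7) give

$$\mathrm{Fix}=G(a,\kappa)^{(d-1)/2}\,t(a,\lfloor\kappa/2\rfloor).$$

This proves (2). Lemma 4, together with Jonsson's formula for $d=1$, completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We recall the definitions from [CLS]. Let $\mathbf c$ be a Coxeter word, and let $\mathbf w_0(\mathbf c)$ be the $\mathbf c$-sorting word of the longest element $w_0$. The facets of $\Delta^k(W)$ are the sets of positions in $\mathbf c^k\mathbf w_0(\mathbf c)$ whose complement spells a reduced word for $w_0$.

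The generator $\Theta$ of the cyclic action sends an occurrence of a letter $s$ to the next occurrence of $s$. If there is none, it goes to the first occurrence of $w_0sw_0$. The choice of $\mathbf c$ does not matter up to isomorphism. Put $N=2k+h$.

**Types $A$ and $B$.** By [CLS], the facets in type $A_{n-1}$ are the $k$-triangulations of the $N$-gon, and $\Theta$ is rotation. This case is Theorem 1.

In type $B_r$ the facets are the centrally symmetric $k$-triangulations, again with rotation. Those fixed by the subgroup of order $d$ are the $k$-triangulations with $\operatorname{lcm}(d,2)$-fold symmetry. Since $\mathrm{Cat}(B_r,k;q)$ is a polynomial in $q^2$, we may replace $\zeta$ by $-\zeta$ if necessary and assume that $d$ is even. Theorem 1 and Lemma 6 then give the result.

**Type $I_2(\ell)$.** The word is alternating of length $N=2k+\ell$. The facets correspond to matchings with $k$ edges in the $N$-cycle, and $\Theta$ rotates by two steps. There are $\frac N{N-k}\binom{N-k}k$ such matchings.

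The subgroup of order $d$ acts through the rotation group of order $d'$, where $d'$ is the order of $\zeta^2$. It fixes $\frac N{N-k}\binom{(N-k)/d'}{k/d'}$ matchings if $d'\mid k$, and none otherwise. On the other hand,

$$\mathrm{Cat}(I_2(\ell),k;q)=\frac{(1-q^N)(1+q^\ell)}{1-q^{2(N-k)}}\begin{bmatrix}N-k\\k\end{bmatrix}_{q^2}.$$

If $d'\nmid k$, this vanishes at $\zeta$. If $d'\mid k$, then $\zeta^\ell=1$, and (R) gives the required value.

**Type $H_3$.** Put

$$\mathcal H=\{1,2,3,3,4,4,5,5,5,6,6,7,7,8,9\},\qquad F_k(Q)=\prod_{r\in\mathcal H}\frac{1-Q^{k+r}}{1-Q^r}.\tag{8}$$

Then $\mathrm{Cat}(H_3,k;q)=F_k(q^2)$. Label the generators so that $s_1s_2$ has order $5$ and $s_2s_3$ has order $3$, and take $\mathbf c=132$. The word is $\mathbf c^{k+5}$, and $\Theta$ rotates its $k+5$ blocks.

Let $k+5=bd$, and let $\xi$ be a primitive $d$th root of unity. The numerator exponents in (8) are $bd+j$, where $j$ runs through $0,0,0,\pm1,\pm1,\pm2,\pm2,\pm3,\pm4$. By (R),

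$$F_k(\xi)=\begin{cases}
\frac{286}{15!}\,b^3(b^2-1)^2(b^2-4)^2(b^2-9)(b^2-16),&d=1,\\
b^3(b^2-1)/12,&d=3,\\
b^3,&d=5,\\
0,&\text{otherwise.}\end{cases}\tag{9}$$

Let $\mathcal R_d$ be the set of elements $w$ of length $15/d$ with $w^d=w_0$. The facets fixed by $\Theta^b$ correspond to the subwords of $\mathbf c^b$ that are reduced words for elements of $\mathcal R_d$. Call their number $f_d(b)$. We must show that it equals (9).

An element of $\mathcal R_d$ involves all three generators, so $\mathcal R_d$ is empty unless $d\in\{1,3,5\}$. The set $\mathcal R_5$ consists of all Coxeter elements, so $f_5(b)=b^3$.

For $d\in\{1,3\}$ we use the nil-Coxeter algebra. It has basis $u_w$, with $u_vu_w=u_{vw}$ if the lengths add and $u_vu_w=0$ otherwise. Let $\tau_d$ be the sum of the coefficients of $u_w$ over $w\in\mathcal R_d$, and put $X=(1+u_{s_1})(1+u_{s_3})(1+u_{s_2})$. Then

$$f_d(b)=\tau_d(X^b)=\tau_d(\exp(b\log X))$$

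is a polynomial in $b$ of degree at most $15/d$. It has two further properties.

- *It is odd.* The anti-automorphism $u_s\mapsto-u_s$ inverts $X$ and negates $\tau_d$.
- *It has no linear term.* Since $w_0$ is central, $\tau_d(xy)=\tau_d(yx)$. By the Baker–Campbell–Hausdorff formula, $\log X$ is $\sum_s u_s$ plus commutators, so $\tau_d(\log X)=0$.

Hence $b^3$ divides $f_d(b)$.

For $d=1$, we have $f_1(b)=0$ for $1\le b\le4$, and $f_1(5)=1$. Also $f_1(6)=32$, the number of clusters of type $H_3$. The leading coefficient is $286/15!$, because $w_0$ has $286$ reduced words [Wi, HPPW]. The polynomial in (9) shares all these properties. The difference has degree at most $13$ and at least $15$ zeros counted with multiplicity, so it vanishes.

For $d=3$, we have $f_3(1)=0$, so $f_3$ is a multiple of $b^3(b^2-1)$. Of the six five-letter subwords of $132132$, all but $12132$ and $13212$ have a cube containing the non-reduced factor $131$ or $3232$. Thus $f_3(2)\le2$. But $f_3(2)$ counts the fixed points of a group of order three on $32$ clusters, so $f_3(2)\equiv2\pmod3$. Hence $f_3(2)=2$, which gives (9). ∎

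## 5. Proof of Theorem 3 in types $A$ and $B$

The proof in type $A_{n-1}$ is again a trace computation, now for the spin group.

A *fan* is a sequence $0=\mu^0,\mu^1,\dots,\mu^{2n}=0$ of weakly decreasing vectors in $\mathbb N^k$ with steps in $\{\pm1\}^k$. Its *promotion* $\lambda$ is defined by

$$\lambda^j=\operatorname{dom}(\lambda^{j-1}+\mu^{j+1}-\mu^j)\qquad(0<j<2n),$$

where $\operatorname{dom}$ sorts the absolute values of the entries. We use two known facts.

- Rowmotion on $\mathrm{PP}^k(\Phi^+(A_{n-1}))$ has the same orbit structure as promotion of fans. See [StW] and [HKP, §2].
- Let $S$ be the spin representation of $\mathrm{Spin}(2k+1)$. The invariants in $S^{\otimes2n}$ have a basis indexed by fans. Rotation of the tensor factors permutes this basis by promotion, up to one global sign. This is [FK, Theorem 1.1]; see also [We].

Let $2n=ad$. The character of $S$ is $\chi(g)=\prod_{i=1}^k(x_i^{1/2}+x_i^{-1/2})$. The trace of rotation by $a$ places on the invariants is $\int\chi(g^d)^a\,dg$. So $\mathrm{Row}^a$ has

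$$\mathrm{Fix}=\left|\int_{\mathrm{SO}(2k+1)}\prod_{i=1}^kx_i^{-n}(1+x_i^d)^a\,dg\right|\tag{10}$$

fixed points, where $g$ has eigenvalues $1,x_1^{\pm1},\dots,x_k^{\pm1}$.

To evaluate this, consider

$$I(y_1,\dots,y_n)=\int_{\mathrm{SO}(2k+1)}\prod_{i=1}^k\prod_{j=1}^n\big(x_i+x_i^{-1}+y_j+y_j^{-1}\big)\,dg.$$

In the variables $X_i=-x_i-x_i^{-1}$, the Weyl density is proportional to $\prod_{i<j}(X_i-X_j)^2\prod_i|1-x_i|^2$. The monic orthogonal polynomials for the corresponding one-variable weight, written in terms of $X=y+y^{-1}$, are

$$P_m(y)=\frac{y^{m+1/2}+y^{-m-1/2}}{y^{1/2}+y^{-1/2}}.$$

The Heine–Christoffel formula for the average of a product of characteristic polynomials [BDS] gives

$$I(y)=\frac{\det(P_{k+i-1}(y_j))_{i,j=1}^n}{\det(P_{i-1}(y_j))_{i,j=1}^n}.$$

Set $y_j=z^{2j-1}$ with $|z|=1$ generic, and put $w_i=z^{2k+2i-1}$. The denominators of the $P_m$ cancel between the two determinants. What remains on top is

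$$\det\big(w_i^{j-1/2}+w_i^{1/2-j}\big)=\prod_i\big(w_i^{1/2}+w_i^{-1/2}\big)\prod_{i<j}\big(w_j+w_j^{-1}-w_i-w_i^{-1}\big).$$

The bottom is the same expression with $k=0$. The factor indexed by $i<j$ has modulus $|1-w_iw_j|\,|1-w_j/w_i|$, and $w_j/w_i$ does not depend on $k$. Therefore

$$|I(z,z^3,\dots,z^{2n-1})|=|C_{n,k}(z^2)|\,\prod_{i=1}^n\frac{|1+z^{2k+2i-1}|}{|1+z^{2i-1}|}.\tag{11}$$

Now let $z\to\eta$, where $\eta^2=\zeta$ and $\eta$ has order $d$ for odd $d$, and order $2d$ for even $d$. No odd power of $\eta$ equals $-1$, so (11) stays valid.

The $2n$ numbers $\eta^{\pm(2j-1)}$ run $a$ times through the roots of $y^d=(-1)^{d-1}$. Also $x+x^{-1}+y+y^{-1}=x^{-1}(1+xy)(1+x/y)$. So the integrand of $I$ becomes that of (10), and the left side of (11) becomes $\mathrm{Fix}$.

If $d\nmid n$ and $d\nmid2k$, Lemma 5 gives $\mathrm{Fix}=0=C_{n,k}(\zeta)$.

Otherwise $C_{n,k}(\zeta)>0$, and it remains to show that the last product in (11) equals $1$. This is clear if $d\mid n$ or $d\mid k$. In the remaining case $k\equiv-n\equiv d/2\pmod d$. Then $\eta^{2k+2i-1}$ is the complex conjugate of $\eta^{2(n+1-i)-1}$, and the product is again $1$. This proves type $A$.

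For completeness we deduce type $B_r$. On $\Phi^+(A_{2r-1})$, the map $\mathrm{Row}^{2r}$ is the reflection of the poset [GR]. The quotient by this reflection is $\Phi^+(B_r)$. So the type $B_r$ plane partitions are, equivariantly, the type $A_{2r-1}$ ones fixed by the subgroup of order two. As in Section 4 we may assume that $d$ is even. Lemmas 5 and 6 then finish the proof. ∎

## 6. Proof of Theorem 3 in types $I_2(\ell)$ and $H_3$

### Separating the gaps

The following reduction is a piecewise-linear form of the $w$-tuple of Grinberg and Roby [GR].

Let $P$ be graded with ranks $1,\dots,h-1$. Give the adjoined bottom and top the ranks $0$ and $h$. For $\pi\in\mathrm{PP}^k(P)$, define the *gaps*

$$g_r=\min\{\pi(p')-\pi(p):p\lessdot p',\ \operatorname{rk}p=r\},\qquad0\le r<h.$$

The *class* of $\pi$ is its image in $\mathbb Z^P$ modulo functions of the rank.

By shifting the ranks one after another, we see that each class and each gap vector in $\mathbb N^h$ come from exactly one pair $(k,\pi)$. Moreover $k=E+\sum g_r$, where $E$ depends only on the class.

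Toggling all of rank $r$ exchanges $g_{r-1}$ and $g_r$. It changes the class in a way that does not depend on the gaps. Hence rowmotion acts on classes, preserves $E$, and permutes the gaps by an $h$-cycle. With $c=\gcd(j,h)$, we obtain

$$\sum_{k\ge0}\#\{\pi\in\mathrm{PP}^k(P):\mathrm{Row}^j\pi=\pi\}\,u^k=\frac{Z_j(u)}{(1-u^{h/c})^{c}},\tag{12}$$

where $Z_j(u)$ is the sum of $u^E$ over the classes fixed by $\mathrm{Row}^j$.

### Type $I_2(\ell)$

The poset has two minimal elements below a chain, and $h=\ell$. A class is the difference $z\in\mathbb Z$ of the two minimal values. Rowmotion negates it, and $E=|z|$. So $Z_j=(1+(-1)^ju)/(1-u)$.

The $q$-binomial theorem gives

$$\sum_k\mathrm{Cat}(I_2(\ell),k;q)\,u^k=\frac{1+q^\ell u}{\prod_{i=0}^\ell(1-q^{2i}u)}.$$

At $q=\exp(\pi\sqrt{-1}\,j/\ell)$ this equals (12), as required.

### Type $H_3$

We use two known facts. First, $\mathrm{Row}^{10}$ is the identity. Grinberg and Roby verified this by computer algebra for birational rowmotion [GR, final section], and it tropicalizes to all real labelings. Second, $|\mathrm{PP}^k(\Phi^+(H_3))|=F_k(1)$, with $F_k$ as in (8) [Wi, HPPW].

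It remains to treat $\mathrm{Row}^{10/d}$ for $d=2,5,10$. Let $\xi$ be a primitive $d$th root of unity. By (R), the nonzero values of $F_k(\xi)$ are as follows.

- For $d=10$, the value is $1$ when $10\mid k$.
- For $d=5$, it is $(m+1)^3$ when $k=5m$, $(m+1)^2(m+2)$ when $k=5m+1$ or $5m+2$, and $(m+1)(m+2)^2$ when $k=5m+3$ or $5m+4$.
- For $d=2$, it is $(m+1)(m+2)^2(m+3)^2(m+4)/144$ when $k=2m$.

Summing these series and comparing with (12), we see that we must prove

$$Z_1=1,\qquad Z_2=\frac{1+u+2u^3+u^5+u^6}{(1-u)(1-u^5)},\qquad Z_5=\frac{1+3u^2+u^4}{(1-u^2)^2}.\tag{13}$$

We work with the dual poset, which only inverts rowmotion. It consists of a chain $1<2<3<4$ and the following elements, named by rank.

| element | $5a,5b$ | $6a$ | $6b$ | $7a$ | $7b$ | $8a$ | $8b$ | $9a$ | $9b$ | $9c$ |
|---|---|---|---|---|---|---|---|---|---|---|
| covers | $4$ | $5a,5b$ | $5b$ | $6a,6b$ | $6a$ | $7a,7b$ | $7b$ | $8a,8b$ | $8b$ | $8a$ |

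Let $A,B,C,D,U$ be the differences $\pi(ra)-\pi(rb)$ for $r=5,6,7,8,9$, and let $V=\pi(9a)-\pi(9c)$. These are coordinates on classes. Write $x^\pm=\max(\pm x,0)$. Setting all gaps to zero and working up the ranks gives

$$\begin{aligned}E={}&A^-+\max(0,A,B)+\max(0,-B,C)-C+\max(0,C,D)\\&+\max(0,V,-D,U-D)+\max(0,-U,-V).\end{aligned}\tag{14}$$

Give each rank $r$ coordinate of $\mathrm{Row}^j\pi$ the time index $t=2j-r$. The successive classes are then $(A_t,B_{t-1},C_{t-2},D_{t-3},U_{t-4},V_{t-4})$ for odd $t$. Writing $\widehat X_t=X_{t-1}+X_{t+1}$, the toggle rule becomes

$$\begin{aligned}
\widehat A&=B^+,&\widehat B&=A^+-C^+,&\widehat C&=B^-+D^+,\\
\widehat D&=C^++U^+-V^+,&\widehat U&=D^+,&\widehat V&=D^-.
\end{aligned}\tag{15}$$

**Classes fixed by $\mathrm{Row}^2$.** Time is taken modulo $4$. By (15), $D$ and $B$ are constant. Three sign possibilities lead to contradictions.

- If $B>0$, then $A_1,A_3\ge2B$, although $A_1+A_3=B$.
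- If $D<0$, then $V_1,V_3\ge2|D|$, although $V_1+V_3=|D|$.
- If $B<0$, then $C_1,C_3\ge2|B|$, so $D=C_1+C_3-|B|$ exceeds both. Then $U_1,U_3>D$, although $U_1+U_3=D$.

So $B=0$, $D\ge0$, $A_3=-A_1$ and $V_3=-V_1$. Applying $\mathrm{Row}$ if necessary, assume $A_1\ge0$. Then $C_1=A_1$ and $C_3=D-A_1\le0$. The remaining equations are

$$U_1+U_3=D,\qquad 2D=A_1+U_1^+-V_1^+=U_3^+-V_1^-.$$

If $D>0$, they force $U_1=-D-V_1^-$ and $A_1=2D+V_1^+$. If $D=0$, they say that $U_1^-=V_1^-$ and $V_1^+=A_1+U_1^+$. So the solutions form three cones, with parameters $\alpha,\beta\in\mathbb N$ and with $E$ computed from (14):

| $(A_1,D,U_1,V_1)$ | $E$ |
|---|---|
| $(2\alpha,\ \alpha,\ -\alpha-\beta,\ -\beta)$ | $5\alpha+\beta$ |
| $(2\alpha+\beta,\ \alpha,\ -\alpha,\ \beta)$ | $5\alpha+3\beta$ |
| $(\alpha,\ 0,\ \beta,\ \alpha+\beta)$ | $3\alpha+\beta$ |

Together with their images under $\mathrm{Row}$, these form the cone over a hexagon. Its rays have $E=1,5,3,1,5,3$ in cyclic order. With $\phi_i=u^i/(1-u^i)$, we get

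$$Z_2=1+2(\phi_1+\phi_3+\phi_5+\phi_1\phi_3+\phi_3\phi_5+\phi_5\phi_1),$$

which simplifies to the expression in (13). Rowmotion acts on the hexagon as a half-turn, so $Z_1=1$.

**Classes fixed by $\mathrm{Row}^5$.** Each sequence has period $10$ and is defined on one parity of $t$. So we may index time by $\mathbb Z/5$. Listing values at $t=0,\dots,4$, the following solves (15) for all $\alpha,\beta\ge0$:

$$\begin{aligned}
A=U&=(-\alpha,-\beta,\alpha,\alpha+\beta,\beta),& B&=(-2\alpha,-2\beta,\alpha,\alpha+\beta,\beta),\\
C&=(\beta,\alpha,\beta,0,\alpha),& D&=(0,0,\alpha,\alpha+\beta,\beta),\qquad V=0.
\end{aligned}\tag{16}$$

It is integral exactly when $\alpha$ and $\beta$ are, and (14) gives $E=2\alpha+2\beta$. Its five cyclic shifts form the cone over a pentagon, on which the numbers $A_t^-$ are the coordinates. They contribute $1+5\phi_2+5\phi_2^2$, which is the value of $Z_5$ in (13).

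It remains to show that there are no other solutions. We first show that every real solution near the point $\alpha=\beta=1$ has the form (16). Near that point, every coordinate that is nonzero there keeps its sign.

1. The $V$-equations at $t=2,3,4$ give $V_0=V_1=-V_3$ and $V_2=-V_4$.
2. The $C$-equations give $D_2=C_1+C_3$, $D_3=C_2+C_4$ and $D_4=C_0+C_3$. The $U$-equation at $t=3$ gives $D_3=U_2+U_4$.
3. The $D$-equations at $t=0,1$ now give $D_0=D_1=-C_3-V_0^+$. The $V$-equations at $t=0,1$ then give $V_2=V_4=0$.
4. Adding the $D$-equations at $t=2,4$ gives $D_0+D_1=0$. Hence $D_0=D_1=C_3=0$ and $V=0$.
5. Put $\alpha=A_2$ and $\beta=A_4$. The $A$-equations and the $B$-equation at $t=3$ give $A$, $B_2$, $B_3$ and $B_4$ as in (16).
6. The $B$-equations at $t=0,2$ and the $C$-equation at $t=1$ give $C_0=C_2=\beta$ and $B_1=-2\beta$. Symmetrically, $C_1=C_4=\alpha$ and $B_0=-2\alpha$. This determines $D$, and then $U$.

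Now $\mathrm{Row}^5$ is a positively homogeneous piecewise-linear involution of the space $\mathbb R^6$ of real classes. It acts on the sphere of rays, and its fixed set there is a polyhedron. By Smith's theorem [Bo, Chapters III–V], the fixed set of an involution of a sphere is a mod $2$ homology manifold with the homology of a sphere of the same dimension.

Steps 1–6 show that this dimension is one. The fixed set is therefore a circle. It contains the pentagon, so it equals the pentagon. This proves (13) and completes the proof of Theorem 3. ∎
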